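\documentclass[aps,pre,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Betti numbers as a measure of complexity in random dot paintings: single peaks and a monotone ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $\beta_0$ of connected regions and the number $\beta_1$ of holes have been used to separate the paintings of Yayoi Kusama from those of Jackson Pollock when the fractal dimension could not. That method was validated on simulated images of random dots. We replace the validation by a theorem for equal dots on a large canvas, that is, for the planar Poisson Boolean model. Let $\eta$ be the mean number of dots covering a point. We prove that, as dots are added, the density of regions has exactly one peak, in $0.39<\eta<0.445$, and the density of holes has exactly one peak, in $2.49<\eta<2.62$. The ratio $\beta_0/\beta_1$ decreases strictly from infinity to zero over the whole range, including the percolation transition. The ratio is therefore a one-to-one scale for these images, and the upturn reported at high density does not survive on a large canvas.
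\end{abstract}

\maketitle

\section{Introduction}

A number that is meant to measure the complexity of a pattern can be interpreted only when its behavior on patterns without design is known. Abstract art offers a good example. The fractal dimension was proposed as a signature of Pollock's drip paintings \cite{Taylor}, and its ability to discriminate was later disputed \cite{Jones}. Topological measures came next. De la Calleja and Zenit associated high complexity with a balance $\beta_0\approx\beta_1$ between regions and holes \cite{CZ17}, and persistent homology has since been used to classify painting styles \cite{MG}.

In Ref.~\cite{CZ}, the same two authors found that Kusama's paintings resemble Pollock's in fractal dimension but mostly have $\beta_0>\beta_1$. Their reference was a family of synthetic images, made by adding up to 2500 random dots to a fixed canvas. In those simulations each Betti number rose to a maximum and then fell. The ratio $\beta_0/\beta_1$ decreased through one, but seemed to grow again for the densest images.

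Such images are samples of the Boolean model. Its mean Euler characteristic $\beta_0-\beta_1$ is known exactly \cite{HallBook}, but the separate Betti numbers are not. For them there are low-density expansions \cite{QT,Robins}, large simulations \cite{Robins}, laws of large numbers \cite{YSA,GTT}, and differentiability of the cluster density \cite{CL}. These results do not determine the global shape of the curves. Bobrowski and Skraba refer to the unimodality of Betti curves as an open conjecture and support it by simulation \cite{BS}. We know of no earlier proof that either curve of the planar model has a single peak as dots are added, or that their ratio is monotone.

Here we prove all three statements and locate the peaks. We first express both curves through one connection probability, whose monotonicity carries the estimates across the percolation transition. We then control the first peak with a branching process and the second with a sum over the outer contours of finite clusters. No simulation is used. All decimal constants come from evaluating the elementary expressions displayed below.

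\section{Mathematical parameters to quantify complexity}

\subsection{The Betti numbers}

The dots are discs of radius one, centered at the points of a Poisson process $\PP$ of intensity $\lambda$. The reduced density is $\eta=\pi\lambda$, and the black fraction of the image is $1-e^{-\eta}$. We write $B(x,r)$ for an open disc and $|\cdot|$ for area. If $\beta_i(\Lambda)$ are the Betti numbers of the union of the dots centered in a square $\Lambda$, the limits
\[
b_i(\eta)=\lim_{|\Lambda|\to\infty}\frac{\pi\,\E\beta_i(\Lambda)}{|\Lambda|},\qquad i=0,1,
\]
exist. They are also the limits in probability of $\pi\beta_i(\Lambda)/|\Lambda|$, both for Poisson centers and for a prescribed number $N\sim\lambda|\Lambda|$ of independent uniform centers \cite{YSA,GTT}. Thus $\eta$ is the rescaled number of dots of Ref.~\cite{CZ}.

Two centers are \emph{linked} if their distance is less than 2, and clusters are the components of the resulting graph. Let $C$ be the cluster of a point added at the origin. The number of clusters per dot is $\kappa(\eta)=\E[1/\#C]$, with $1/\infty=0$. The standard formulas for the number of components \cite{Penrose} and the Euler characteristic \cite{HallBook} read
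\begin{equation}\label{euler}
b_0=\eta\kappa,\qquad b_0-b_1=\eta(1-\eta)e^{-\eta}.
\end{equation}
Counting only isolated dots gives $\kappa\ge e^{-4\eta}$.

\subsection{The fractal dimension}

A nonempty finite union of discs has box dimension 2, whatever its arrangement. Smaller measured values are slopes over a finite range of box sizes, an effect analyzed for random discs in Ref.~\cite{HBA}. The slope measured in Ref.~\cite{CZ} rises and then falls with the number of dots, so very different images share the same value. We will see that $b_0$ and $b_1$ have this same ambiguity, and that their ratio does not.

\section{Methods}

\subsection{Reduction to one probability}

Fix $u=(-1,0)$ and $v=(1,0)$. Let $q(\eta)$ be the probability that no chain of links through $\PP$ joins $u$ to $v$, conditioned on $\PP\cap B(0,1)=\emptyset$. A point in $B(0,1)$ would join them, so the unconditional probability is $e^{-\eta}q(\eta)$. The function $q$ is positive and nonincreasing.

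The next lemma is a form of the known relation between cluster counts and minimal spanning trees \cite{AB}.

\begin{lemma}\label{Lid}
$\kappa(\eta)=1-2\int_0^\eta e^{-s}q(s)\,ds$.
\end{lemma}

\begin{proof}
In a finite square, the number of clusters is the number of points minus the number of minimal spanning tree edges shorter than 2. A pair at distance $\ell$ is such an edge exactly when $\ell<2$ and no chain of steps shorter than $\ell$ joins it. Put $s=\pi\lambda\ell^2/4$. By the Mecke formula \cite{LP}, the mean number of pairs per point with distance in $d\ell$ is $\pi\lambda\ell\,d\ell=2\,ds$, up to boundary effects. After rescaling the pair to $u,v$, the probability that it is not joined tends to $e^{-s}q(s)$ as the square grows. Dominated convergence gives the formula.
\end{proof}

Set $K=e^\eta\kappa$. Then $K$, $b_0$ and $b_1$ are locally Lipschitz, and almost everywhere
\begin{align}
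K'&=K-2q,\label{Kp}\\
e^\eta b_0'&=F_0:=K-2\eta q,\label{F0}\\
e^\eta b_1'&=F_1:=F_0+3\eta-1-\eta^2.\label{F1}
\end{align}
Equation \eqref{euler} also gives
\begin{equation}\label{ratio}
\frac{b_1}{b_0}=1+\frac{\eta-1}{K}.
\end{equation}

\subsection{Upper bounds on $q$}

\begin{lemma}\label{Lstar}
The function $-\eta^{-1}\log q(\eta)$ is nondecreasing.
\end{lemma}

\begin{proof}
This is the Poisson analogue of Theorem 2.38 of Ref.~\cite{Grimmett}. We use Finner's inequality \cite{Finner}: if nonnegative functions $f_j$ depend on independent variables, and each variable enters exactly $k$ of them, then $\E\prod f_j\le\prod(\E f_j^k)^{1/k}$.

Let $n\ge k$. Take $n$ independent Poisson processes outside $B(0,1)$, each of reduced density $\eta/k$, and arrange them in a cycle. If their union does not join $u$ to $v$, then neither does any of the $n$ unions of $k$ consecutive ones. Hence $q(n\eta/k)\le q(\eta)^{n/k}$. Monotonicity of $q$ extends this to $q(\gamma\eta)\le q(\eta)^\gamma$ for all real $\gamma\ge1$.
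\end{proof}

The lens $L=B(u,2)\cap B(v,2)$ contains $B(0,1)$ and has area $\pi(1+\alpha)$, where
\[
\alpha=\frac53-\frac{2\sqrt3}{\pi}=0.56400\ldots
\]

\begin{lemma}\label{Lsmall}
For $0\le\eta\le1$,
\begin{align}
q&\le e^{-0.564\eta-0.108\eta^2}\le1-0.564\eta+0.075\eta^2,\label{qup}\\
K&\ge\underline K:=1-\eta+0.064\eta^2-0.038\eta^3.\label{Klow}
\end{align}
\end{lemma}

\begin{proof}
If $u$ and $v$ are not joined, then $L\setminus B(0,1)$ is empty, which has probability $e^{-\alpha\eta}$.

Let $z=(0,\sqrt3)$ be a vertex of $L$. A circle of radius $\rho<2$ about $z$ meets $B(u,2)$ and $B(v,2)$ in congruent overlapping arcs, rotated by $\pi/3$ relative to each other. So the part of $B(u,2)\setminus L$ within distance $\rho$ of $z$ contains $\eta\rho^2/6$ points on average, and the same holds for $v$. If the distances from $z$ to the nearest points in these two regions add up to less than 2, then $u$ and $v$ are joined. This has probability
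\[
p=\frac{\eta^2}{9}\iint_{\substack{\rho,\rho'>0\\ \rho+\rho'<2}}\rho\rho'e^{-\eta(\rho^2+\rho'^2)/6}\,d\rho\,d\rho'
\ge\frac{2\eta^2}{27}-\frac{8\eta^3}{405}\ge0.054\eta^2 .
\]
The vertex $-z$ gives an independent trial, because $B(z,2)\cap B(-z,2)\subset L$. Hence $q\le e^{-\alpha\eta}(1-p)^2$, which proves the first inequality in \eqref{qup}.

For the second, note that $-\log[(1-0.35\eta)(1-0.214\eta)]-0.564\eta$ is a power series with positive coefficients that starts at $\eta^2$. Its value at 1 is below $0.1076$, so it is at most $0.108\eta^2$. Also $0.35\cdot0.214<0.075$.

Finally, put
\begin{equation}\label{Hg}
H=K-1+\eta,\qquad g=2-\eta-2q.
\end{equation}
Then $H'=H+g$, $H(0)=0$ and $g\ge0.128\eta-0.15\eta^2$. Integration gives
\[
H\ge0.064\eta^2-0.172\,(e^\eta-1-\eta-\eta^2/2).
\]
The last bracket is at most $(e-5/2)\eta^3$, and \eqref{Klow} follows.
\end{proof}

\subsection{Lower bounds on $q$}

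For a finite cluster $C$, let $W(C)$ be the union of the closed discs of radius 2 about its points. Almost surely no other center lies in $W(C)$.

\begin{lemma}\label{Lhaz}
For every $\eta>0$,
\begin{equation}\label{haz}
q\ge K\qquad\text{and}\qquad 2q\ge2.716K-e^{-3\eta}(0.717+0.605\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the cluster of $u$ in $\PP\cup\{u\}$. If $C$ is finite and $v\in\partial W(C)$, then $u$ and $v$ are not joined. By isotropy, $e^{-\eta}q$ is at least the mean fraction of the circle $\partial B(u,2)$ that lies on $\partial W(C)$. The point $u$ is a typical point of its cluster, so
\[
e^{-\eta}q\ge\frac1{4\pi}\,\E\left[\frac{\operatorname{length}\partial W(C)}{\#C};\ \#C<\infty\right].
\]
This length is at least the perimeter of the convex hull of $W(C)$, which is at least $4\pi+2\operatorname{diam}C$. Therefore
\begin{equation}\label{diam}
2e^{-\eta}q\ge2\kappa+\frac1\pi\,\E\left[\frac{\operatorname{diam}C}{\#C};\ \#C<\infty\right],
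\end{equation}
which gives $q\ge K$.

Suppose a cluster has diameter $\ell\in(0,9/4]$, attained at $x,y$. Then the set
\[
\bigl(B(x,2)\cup B(y,2)\bigr)\setminus\bigl(B(x,\ell)\cap B(y,\ell)\bigr)
\]
contains no other center. Its area is at least $4\pi+\int_0^\ell\sqrt{16-t^2}\,dt-1.23\ell^2\ge4\pi$. The Mecke formula now shows that, for $t\le9/4$, the number of clusters per dot with diameter at most $t$ is at most $e^{-4\eta}(1+\eta t^2/2)$. The expectation in \eqref{diam} is thus at least
\[
\int_0^{9/4}\left[\kappa-e^{-4\eta}(1+\eta t^2/2)\right]dt .
\]
Evaluating this integral gives the second inequality.
\end{proof}

In particular $K'\le-K$, so $K$ is strictly decreasing and
\begin{equation}\label{Kb}
e^{-3\eta}\le K\le e^{-\eta}.
\end{equation}

\subsection{Estimates near the peaks}

Bounds on $q$ confine the peaks to short intervals. Two further estimates exclude oscillations inside those intervals. They are proved in Appendices \ref{appA} and \ref{appB}.

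\begin{proposition}\label{Pslope}
On $(0,0.445]$ the function $q_1=e^{\alpha\eta}q$ is locally Lipschitz, and $\eta|q_1'|\le\sqrt{7q_1(1-q_1)}$ almost everywhere.
\end{proposition}

\begin{proposition}\label{Pcurv}
On $[2.49,2.62]$ the function $b_0$ is twice continuously differentiable, and $\eta\,b_0''\le0.31$.
\end{proposition}

\section{Results for synthetic images}

\begin{theorem}
For the planar Poisson Boolean model of equal discs:
\begin{enumerate}
\item[(i)] There is $\eta_0\in(0.39,0.445)$ such that $b_0$ is strictly increasing on $(0,\eta_0]$ and strictly decreasing on $[\eta_0,\infty)$.
\item[(ii)] There is $\eta_1\in(2.49,(3+\sqrt5)/2)$ such that $b_1$ is strictly increasing on $(0,\eta_1]$ and strictly decreasing on $[\eta_1,\infty)$.
\item[(iii)] The ratio $b_0/b_1$ is strictly decreasing on $(0,\infty)$, with limits $\infty$ and $0$ at the two ends.
\end{enumerate}
\end{theorem}

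Regions are thus most numerous when between $32\%$ and $36\%$ of the canvas is black. Holes are most numerous between $91.7\%$ and $92.8\%$.

\subsection{The number of regions}

\begin{proof}[Proof of (i)]
By Lemma \ref{Lsmall},
\[
F_0\ge1-3\eta+1.192\eta^2-0.188\eta^3 .
\]
The right side decreases on $[0,0.39]$ and exceeds $10^{-4}$ at $0.39$. So $F_0>0$ on this interval.

For $\eta>1/2$, Lemma \ref{Lhaz} gives $F_0\le(1-2\eta)K<0$. On $[0.445,0.5]$ it gives
\[
-F_0\ge(2.716\eta-1)\underline K-\eta e^{-3\eta}(0.717+0.605\eta).
\]
On this interval the first product increases and the second decreases. At $0.445$ the first exceeds $0.1177$ and the second is below $0.1156$. Hence $F_0<0$ on $[0.445,\infty)$.

By Proposition \ref{Pslope}, $F_0$ is locally Lipschitz on $(0,0.445]$, and almost everywhere
\begin{equation}\label{F0p}
F_0'=K-4q-2\eta q'\le K-4q+2\alpha\eta q+2q\sqrt{7(1-q_1)/q_1}.
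\end{equation}
The right side is continuous. At a zero of $F_0$ we have $K=2\eta q$. Both $K$ and $e^{\alpha\eta}/\eta$ decrease on $(0,0.445]$, so at such a zero
\[
q_1=\frac{e^{\alpha\eta}K}{2\eta}\ge\frac{e^{0.445\alpha}\,\underline K(0.445)}{0.89}>0.8149 .
\]
The right side of \eqref{F0p} then equals
\[
2q\left[(1+\alpha)\eta-2+\sqrt{7(1-q_1)/q_1}\right]\le2q\,(-1.303+1.262)<0 .
\]
So $F_0$ is strictly decreasing near each of its zeros, and it has exactly one. Equation \eqref{F0} completes the proof.
\end{proof}

\subsection{The number of holes}

\begin{proof}[Proof of (ii)]
We first show that $F_1>0$ on $(0,2.49]$. On $(0,1]$, with $H$ and $g$ from \eqref{Hg},
\[
F_1=H+\eta g\ge\eta^2(0.192-0.188\eta)>0 .
\]
For $\eta\ge1$, Lemmas \ref{Lstar} and \ref{Lsmall} give $q\le e^{-0.672\eta}$. With \eqref{Kb},
\[
F_1\ge e^{-3\eta}+3\eta-1-\eta^2-2\eta e^{-0.672\eta}.
\]
On $[1,1.9]$ the second derivative of the right side is below $-0.6$, and its values at the endpoints exceed $0.028$ and $0.033$. So $F_1>0$ there.

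To go further we use the fact that the integral in Lemma \ref{Lid} is limited. If $q(t)\ge e^{-Qt}$, then Lemma \ref{Lstar} gives $q(s)\ge e^{-Qs}$ for all $s\le t$. For $t_0<t$ it follows that
\begin{equation}\label{sum}
\kappa(t_0)\ge2\int_{t_0}^te^{-(1+Q)s}\,ds .
\end{equation}
Whenever \eqref{sum} fails, therefore, $q(\eta)\le e^{-Q\eta}$ for every $\eta\ge t$.

For $(t_0,t,Q)=(0,1.9,0.95)$ the right side of \eqref{sum} exceeds $1.0004$, while $\kappa(0)=1$. For $(t_0,t,Q)=(1.5,2.36,1.18)$ it exceeds $0.0295$. On the other hand, \eqref{haz} says that $\kappa'\le-2.716\kappa+e^{-4\eta}(0.717+0.605\eta)$, so
\[
\kappa(1.5)\le e^{-4.074}\left[1+\int_0^{1.5}e^{-1.284s}(0.717+0.605s)\,ds\right]<0.0288 .
\]
Thus \eqref{sum} fails in both cases, and
\[
F_1\ge\psi_Q(\eta):=3\eta-1-\eta^2-2\eta e^{-Q\eta}
\]
with $Q=0.95$ for $\eta\ge1.9$, and with $Q=1.18$ for $\eta\ge2.36$. Each $\psi_Q$ is concave in its range, and
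\[
\psi_{0.95}(1.9)>0.46,\quad\psi_{0.95}(2.36)>0.008,\quad\psi_{1.18}(2.36)>0.21,\quad\psi_{1.18}(2.49)>0.006 .
\]
Hence $F_1>0$ up to, and slightly beyond, $2.49$.

At the other end, $F_1\le(1-2\eta)K+3\eta-1-\eta^2$. This is negative from slightly before $(3+\sqrt5)/2=2.618\ldots$ onward.

On the remaining interval $[2.49,2.62]$, Eq.~\eqref{euler} and Proposition \ref{Pcurv} give
\[
\eta b_1''=\eta b_0''-\eta(\eta-1)(4-\eta)e^{-\eta}\le0.31-0.42<0 .
\]
Here the subtracted term decreases on the interval and exceeds $0.42$ at $2.62$. So $b_1$ is strictly concave there, and its derivative changes sign exactly once.
\end{proof}

\subsection{The ratio of the Betti numbers}

\begin{proof}[Proof of (iii)]
For $\eta\ge1$, the right side of \eqref{ratio} is strictly increasing because $K$ decreases. For $\eta<1$, Eqs.~\eqref{Kp} and \eqref{Hg} and Lemma \ref{Lsmall} give
\[
K^2\left(\frac{b_1}{b_0}\right)'=(2-\eta)H+(1-\eta)g\ge\eta\,(0.128-0.15\eta+0.01\eta^2+0.038\eta^3).
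\]
The cubic decreases on $[0,1]$ and equals $0.026$ at 1, so the derivative is positive. The limits follow from \eqref{ratio} and \eqref{Kb}.
\end{proof}

\section{Consequences for the analysis of Kusama's paintings}

That $b_0=b_1$ at $\eta=1$, a black fraction of $63.2\%$, is already contained in \eqref{euler}. Part (iii) adds that \emph{every} value of the ratio occurs at exactly one black fraction. Any tolerance band around $\beta_0/\beta_1=1$ therefore selects a single interval of densities. Equations \eqref{ratio} and \eqref{Kb} make this quantitative:
\begin{equation}\label{band}
\frac{b_1}{b_0}\le1-(1-\eta)e^\eta\quad(\eta\le1),\qquad
\frac{b_1}{b_0}\ge1+(\eta-1)e^\eta\quad(\eta\ge1).
\end{equation}
For example, a ratio between $1/2$ and $2$ forces $0.76<\eta<1.28$, which is a black fraction between $53\%$ and $73\%$.

This also shows how to read the excess $\beta_0>\beta_1$ found in Kusama's works. Among random dot images, the ratio and the black fraction determine each other. An excess of regions is thus evidence of deliberate arrangement only when compared with the coverage. Below $63.2\%$, random placement produces an excess too, and above that value it cannot. At $80\%$ coverage, \eqref{band} gives more than four holes per region, whereas disjoint dots on a triangular lattice reach that coverage with no holes at all.

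Finally, the renewed growth of $\beta_0/\beta_1$ seen in Ref.~\cite{CZ} is absent from the large-canvas limit for equal dots. On a fixed canvas some upturn is unavoidable, since $\beta_0\ge1$ while the last holes are eventually painted over.

\section{Discussion and Conclusion}

The behavior on which the topological measure of complexity was validated is now proved, at all densities, for equal random dots. Each Betti number takes every positive value below its maximum exactly twice, so neither one identifies an image within this family. Their ratio does.

The theorem follows the protocol of Ref.~\cite{CZ}, in which dots of fixed size are added. In the simulations of Ref.~\cite{BS} the intensity is fixed and the radius grows, which replaces $b_i$ by $b_i/\eta$. Part (iii) holds unchanged in that setting, but we have not proved that $b_1/\eta$ is unimodal. We have also not treated the $10\%$ spread of diameters used in Ref.~\cite{CZ}, images made of lines, or pixelation, and we have made no new measurements of paintings.

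\appendix

\section{Proof of Proposition \ref{Pslope}}\label{appA}

We combine a branching comparison of the kind introduced by Hall \cite{Hall} with the Cauchy--Schwarz argument of O'Donnell and Servedio \cite{OS}.

The number $q_1$ is the probability that $u$ and $v$ are not joined, given that $L$ is empty. Explore the cluster of $u$ as follows. To treat a point $x$, reveal the part of $B(x,2)$ that is still unknown, and call the points found there the children of $x$. Start with $u$, and assign to it the parent $v$. If $x$ has parent $y$, its children lie in the crescent $B(x,2)\setminus B(y,2)$. Call $\ell=|x-y|\le2$ the type of $x$.

The crescent has area $M(\ell)$, with $M'=\sqrt{16-\ell^2}$. Let $M_1(\ell)$ be the integral of $4-|z-x|^2$ over it. Then
\[
M_1=8\pi-\int_{B(y,2)}(4-|z-x|^2)_+\,dz .
\]
Differentiate with respect to $x$. The lens $B(x,2)\cap B(y,2)$ has its centroid at $(x+y)/2$, so $M_1'=\ell(4\pi-M)$.

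The integral of $4+|z-x|^2$ over the crescent is $J=8M-M_1$. From $\sqrt{16-\ell^2}\le4-\ell^2/8$ and $M\le4\ell$ we obtain
\[
J(\ell)\le32\ell-2\pi\ell^2+\ell^3 .
\]
Since $\lambda\le0.445/\pi<0.1417$,
\[
4+\ell^2-\lambda J(\ell)\ge4+\ell^2-0.1417\,(32\ell-2\pi\ell^2+\ell^3)\ge0.96\qquad(0\le\ell\le2).
\]
Indeed, the cubic is convex on $[0,2]$, and at $\ell=1.43$ its value exceeds $0.966$ and its slope lies in $(0,0.003)$.

Give a point of type $\ell$ the weight $\omega(\ell)=(4+\ell^2)/0.96$. The mean total weight of its children is at most $\lambda J(\ell)/0.96\le\omega(\ell)-1$. So the number of treated points plus the weight of the untreated ones is a supermartingale. Starting after the treatment of $u$, the number $N$ of points found satisfies
\[
\E N\le\lambda J(2)/0.96<7 .
\]

Now restrict the process to a large square $\Lambda$, where the bound on $\E N$ still holds. Let $D$ be the event that $u$ and $v$ are not joined, and let $q_\Lambda=\Prob(D)$. The exploration determines $D$. Let $S$ be the revealed area and put $X=N-\lambda S$. Each step adds a conditionally centered Poisson variable to $X$, so $\E X=0$ and $\E X^2=\E N$.

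Differentiating the Poisson density gives $\eta q_\Lambda'=\E[X\mathbf 1_D]$, because the unrevealed region contributes a term of conditional mean zero. Hence
\[
\eta|q_\Lambda'|=|\operatorname{Cov}(X,\mathbf 1_D)|\le\sqrt{7q_\Lambda(1-q_\Lambda)} .
\]
Integrate this inequality over an arbitrary interval and let $\Lambda$ grow. Since $q_\Lambda\to q_1$ pointwise, the proposition follows.\qed

\section{Proof of Proposition \ref{Pcurv}}\label{appB}

\subsection{The empty collar of a cluster}

We ignore the null set of configurations with tangent circles or with three circles through one point. Let $C$ be a finite connected set of centers, and let $\Omega$ be the closure of the unbounded component of $\mathbb R^2\setminus W(C)$. The \emph{contour} $\partial\Omega$ is a Jordan curve made of arcs of radius 2. Let $Y$ be the closed region it bounds. The \emph{rim} $\Gamma\subset C$ consists of the centers of these arcs, and it determines $\Omega$. One center may contribute several arcs.

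Follow the contour counterclockwise. Along the arcs the outward normal turns left, by a total angle $\Theta$. At a corner $p$ between arcs centered at $x$ and $x'$, it turns right by $\varphi=\angle xpx'\in(0,\pi)$. If $\Phi$ is the sum of the corner angles, then
\begin{equation}\label{turn}
\Theta-\Phi=2\pi .
\end{equation}
Define
\[
c(\varphi)=\begin{cases}3\sqrt3\,\varphi/\pi,&0\le\varphi\le\pi/3,\\
\sqrt3+\tfrac32(\varphi-\pi/3),&\pi/3\le\varphi\le2\pi/3,\\
\sqrt3+\pi/2,&2\pi/3\le\varphi\le\pi.\end{cases}
\]
Note that $c(\varphi)\ge\varphi$.

\begin{lemma}\label{Lcollar}
There is a set $A\subset Y$, determined by $\Gamma$, whose points are at distance less than 2 from both $\Gamma$ and $\Omega$, and such that
\[
|A|\ge2\Theta+\sum_{\rm corners}c(\varphi),\qquad|Y\setminus A|\le\frac{|A|^2}{9\pi}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the union of $C$ and the segments joining its linked pairs. It is connected. Each segment has length at most 2 and has its endpoints at distance at least 2 from $\Omega$, so $\operatorname{dist}(T,\Omega)\ge\sqrt3$.

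We claim that every point $z$ with $\operatorname{dist}(z,\Omega)<\sqrt3$ has a unique nearest point in $\Omega$. (A similar argument for domains without necks appears in Ref.~\cite{LNS}.) Suppose it had two, $p$ and $p'$. The path $[p,z]\cup[z,p']$ misses $T$ and cuts the interior of $Y$ into two domains, one of which contains $T$. On the part of the contour bounding the other domain, choose a point $y\ne p,p'$ that is not a corner. Let $x$ be the center of its arc.

The open segment from $y$ to $x$ must cross the path, say at $w\in[z,p]$. Since $w$ lies on a radius of $B(x,2)$ and this disc misses $\Omega$, the only nearest point of $\Omega$ to $w$ is $y$. But $p$ is also nearest to $w$, because $w\in[z,p]$. This contradiction proves the claim.

We now apply Theorem 4.8(12) of Federer \cite{Federer}. It states that if all points at distance less than $r$ from a closed set have a unique nearest point in it, then $p$ is the nearest point to $p+te$ for every unit vector $e$ in the normal cone at $p$ and every $0\le t<r$. At a corner, the normal cone of $\Omega$ is spanned by $x-p$ and $x'-p$.

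Let $V_p$ be the set of points having $p$ as a nearest point in $\Omega$. It is closed and convex. It contains $x$ and $x'$, and by Federer's theorem it contains the sector of radius $\sqrt3$ at $p$ between these two directions. Let $A_p$ be the part of the convex hull of $x$, $x'$ and this sector that lies within angle $\pi/3$ of the ray $px$ or of the ray $px'$. Apart from a null set, its points are at distance less than 2 from $p$ and from one of $x,x'$.

If $\varphi\le\pi/3$, then $A_p$ contains the triangle $pxx'$, of area $2\sin\varphi\ge c(\varphi)$. Otherwise, draw the tangents from $x$ and $x'$ to the circle of radius $\sqrt3$ about $p$. They give two right triangles, each of area $\sqrt3/2$ and with angle $\pi/6$ at $p$. Between these triangles, $A_p$ contains sectors of radius $\sqrt3$ and total angle $\min(\varphi,2\pi/3)-\pi/3$. In all cases $|A_p|\ge c(\varphi)$.

Let $A$ be the union of the interiors of the sets $A_p$ and of the open sectors joining each arc to its center. These sectors have total area $2\Theta$. The pieces are disjoint, since their points have different nearest points in $\Omega$. This proves the first inequality.

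By \eqref{turn}, $|A|\ge4\pi+3\Phi$. The isoperimetric inequality gives $|Y|\le\Theta^2/\pi=4\pi+4\Phi+\Phi^2/\pi$. Hence
\[
|Y\setminus A|\le\Phi+\frac{\Phi^2}{\pi}\le\frac{(4\pi+3\Phi)^2}{9\pi}\le\frac{|A|^2}{9\pi}.\qedhere
\]
\end{proof}

\subsection{The sum over contours}

We root the contour as in the cycle lemma for ballot problems \cite{Takacs}. Extend the contour periodically and lift the angle of its normal to the real line. This angle gains $2\pi$ per period and has only downward jumps. The root is the first place where it reaches $0$, and generically it lies inside an arc. Starting from the root, \emph{the net turning stays below $2\pi$ until the contour closes}. Translate the center of the root arc to the origin.

Let $\nu$ be the measure on rooted rims $\Gamma=\{0,x_1,\dots,x_{m-1}\}$ given by $dx_1\cdots dx_{m-1}/(m-1)!$, summed over $m\ge1$. Put
\[
G(a,s)=\int_0^\pi\sin\varphi\;e^{-ac(\varphi)-s\varphi}\,d\varphi .
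\]

\begin{lemma}\label{Lsum}
If $a,\zeta,s>0$ and $4\zeta G(a,s)\le2a-s$, then
\[
\int\zeta^{m-1}e^{-a|A|}\,d\nu\le e^{-2\pi s}.
\]
\end{lemma}

\begin{proof}
List the centers in the order in which the contour first meets them. This removes the factor $1/(m-1)!$. Give weight $\zeta$ to each new center, weight $e^{-2a\theta}$ to an arc of angle $\theta$, and weight $e^{-ac(\varphi)}$ to a corner. By Lemma \ref{Lcollar}, the product of these weights is at least the integrand.

Consider the contour at its root, or just after it meets a new center. Let $y>0$ be the net turning still needed to reach $2\pi$. We show by induction on $n$ that the integrated weight of all completions with fewer than $n$ further new centers is at most $e^{-sy}$. For $n=0$ there are none.

Until it meets a new center, the contour follows the boundary of the union of the discs already met. This path is determined, including its returns to old discs. Parametrize it by the accumulated arc angle $t$, and let $t_*\in[y,\infty]$ be the first time its net turning reaches $y$. A completion without new centers must end at $t_*$, so its weight is at most
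\[
e^{-2at_*}\le e^{-sy}e^{-(2a-s)t_*}.
\]

Otherwise the next new center is specified by a time $t<t_*$ and a corner angle $\varphi$. In polar coordinates about the current center, it has radius $4\sin(\varphi/2)$ and angle $t+(\pi-\varphi)/2$ plus a locally constant term. The area element is therefore $4\sin\varphi\,d\varphi\,dt$. The turning still needed after this corner is at least $y-t+\varphi$. By induction, these completions have integrated weight at most
\[
\int_0^{t_*}\!\!\int_0^\pi4\zeta\sin\varphi\;e^{-2at-ac(\varphi)}e^{-s(y-t+\varphi)}\,d\varphi\,dt
\le e^{-sy}\left(1-e^{-(2a-s)t_*}\right).
\]
The two bounds add up to $e^{-sy}$. Take $y=2\pi$ and let $n\to\infty$.
\end{proof}

We use the lemma with the two sets of parameters in Table \ref{tab}. On each of the three intervals where $c$ is linear, the contribution to $G$ follows from the antiderivative $-e^{-\gamma\varphi}(\gamma\sin\varphi+\cos\varphi)/(1+\gamma^2)$ of $e^{-\gamma\varphi}\sin\varphi$.

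\begin{table}[h]
\begin{tabular}{ccc|ccc|cc|c}
\hline
$a$&$\zeta$&$s$&$[0,\frac\pi3]$&$[\frac\pi3,\frac{2\pi}3]$&$[\frac{2\pi}3,\pi]$&$4\zeta G$&$2a-s$&$e^{-2\pi s}$\\
\hline
0.70&0.711&0.79&0.1493&0.0574&0.0073&0.609&0.61&0.007\\
1.18&2.77&1.30&0.0769&0.0098&0.0005&0.967&1.06&0.00029\\
\hline
\end{tabular}
\caption{Parameters for Lemma \ref{Lsum}. The three contributions to $G$ and the values of $4\zeta G$ and $e^{-2\pi s}$ are rounded upward.}
\label{tab}
\end{table}

\subsection{The second derivative}

Let $E_\Gamma$ be the event that $\Gamma$ is the rim of a cluster of $\PP\cup\Gamma$. It depends only on $\PP\cap Y$. On this event $\PP\cap A$ is empty: a point of $A$ would be linked to the cluster, yet lie at distance less than 2 from $\Omega$. Each finite cluster has exactly one rim, so the Mecke formula gives
\begin{equation}\label{rep}
b_0=\pi\int\lambda^m\,\Prob_\lambda(E_\Gamma)\,d\nu .
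\end{equation}

We differentiate in the manner of Aizenman, Kesten and Newman \cite{AKN}. Put $n=m+\#(\PP\cap Y)$ and $h=n-\lambda|Y|$. The Poisson density gives
\[
\lambda^2\frac{d^2}{d\lambda^2}\bigl[\lambda^m\Prob_\lambda(E_\Gamma)\bigr]=\lambda^m\,\E\bigl[(h^2-n)\mathbf 1_{E_\Gamma}\bigr].
\]
Write $\xi=\lambda|A|$ and $d=\xi-m$. Given that $A$ is empty, $h$ has mean $-d$ and variance $\lambda|Y\setminus A|$, which is at most $\xi^2/(9\eta)$ by Lemma \ref{Lcollar}. Since $\xi\le2\max(d,m)$ and $\eta\ge2.49$,
\begin{equation}\label{h2}
\E[h^2\mathbf 1_{E_\Gamma}]\le e^{-\xi}\left(d^2+\frac{\xi^2}{9\eta}\right)\le1.18\,e^{-\xi}\max(d,m)^2 .
\end{equation}
In the last step we also used $|d|\le\max(d,m)$.

For $\eta\in[2.49,2.62]$ we have $0.7925\le\lambda\le0.834$. We bound the maximum in two cases, using $t^2\le(2/e\delta)^2e^{\delta t}$ for $t\ge0$ and $\delta>0$.

\emph{Case $d\ge m$.} Choose $\delta=1-0.7/\lambda$. Then $\delta\ge0.1168$, since $\lambda\ge2.49/\pi$, and $\lambda e^{-\delta}\le0.711$. Hence
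\[
\lambda^{m-1}e^{-\xi}d^2\le\Bigl(\frac2{e\delta}\Bigr)^2e^{-\delta}(\lambda e^{-\delta})^{m-1}e^{-0.7|A|}
\le35.4\,(0.711)^{m-1}e^{-0.7|A|}.
\]

\emph{Case $d<m$.} Now $e^{m-\xi/2}>1$, and the choice $\delta=0.2$ gives
\[
\lambda^{m-1}e^{-\xi}m^2\le\Bigl(\frac{10}e\Bigr)^2e^{1.2}(\lambda e^{1.2})^{m-1}e^{-1.5\lambda|A|}
\le45\,(2.77)^{m-1}e^{-1.18|A|}.
\]

Both majorants are independent of $\lambda$, and both are $\nu$-integrable by Lemma \ref{Lsum} and Table \ref{tab}. Up to a constant they also dominate the terms containing $|h|$ or $n$ in place of $h^2$, because $\E[n\mathbf 1_{E_\Gamma}]\le e^{-\xi}(m+\lambda|Y\setminus A|)$. So \eqref{rep} can be differentiated twice under the integral, and the result is continuous. Dropping the negative term $-n$ and using \eqref{h2}, we obtain
\[
\eta b_0''=\int\lambda^{m-1}\E\bigl[(h^2-n)\mathbf 1_{E_\Gamma}\bigr]d\nu
\le1.18\,(35.4\cdot0.007+45\cdot0.00029)<0.31 .
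\]
This proves Proposition \ref{Pcurv}.\qed

\begin{thebibliography}{99}
\bibitem{Taylor} R. P. Taylor, A. P. Micolich and D. Jonas, Nature \textbf{399}, 422 (1999).
\bibitem{Jones} K. Jones-Smith and H. Mathur, Nature \textbf{444}, E9 (2006).
\bibitem{CZ17} E. M. de la Calleja and R. Zenit, Knowledge-Based Systems \textbf{126}, 48 (2017).
\bibitem{MG} R. R. Munnangi and B. Giunti, The persistence of painting styles, arXiv:2511.16695.
\bibitem{CZ} E. de la Calleja and R. Zenit, Fractal dimension and topological invariants as methods to quantify complexity in Yayoi Kusama's paintings, arXiv:2012.06108.
\bibitem{HallBook} P. Hall, \emph{Introduction to the Theory of Coverage Processes} (Wiley, 1988).
\bibitem{QT} J. Quintanilla and S. Torquato, Phys. Rev. E \textbf{54}, 5331 (1996).
\bibitem{Robins} V. Robins, Phys. Rev. E \textbf{74}, 061107 (2006).
\bibitem{YSA} D. Yogeshwaran, E. Subag and R. J. Adler, Probab. Theory Relat. Fields \textbf{167}, 107 (2017).
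\bibitem{GTT} A. Goel, K. D. Trinh and K. Tsunoda, J. Stat. Phys. \textbf{174}, 865 (2019).
\bibitem{CL} M. Chebunin and G. Last, On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model, arXiv:2403.17762.
\bibitem{BS} O. Bobrowski and P. Skraba, Phys. Rev. E \textbf{101}, 032304 (2020).
\bibitem{Penrose} M. Penrose, \emph{Random Geometric Graphs} (Oxford University Press, 2003).
\bibitem{HBA} D. Hamburger, O. Biham and D. Avnir, Phys. Rev. E \textbf{53}, 3342 (1996).
\bibitem{AB} F. Avram and D. Bertsimas, Ann. Appl. Probab. \textbf{2}, 113 (1992).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, 1999).
\bibitem{Finner} H. Finner, Ann. Probab. \textbf{20}, 1893 (1992).
\bibitem{Hall} P. Hall, Ann. Probab. \textbf{13}, 1250 (1985).
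\bibitem{OS} R. O'Donnell and R. A. Servedio, SIAM J. Comput. \textbf{37}, 827 (2007).
\bibitem{LNS} G. P. Leonardi, R. Neumayer and G. Saracco, Calc. Var. Partial Differ. Equ. \textbf{56}, 164 (2017).
\bibitem{Federer} H. Federer, Trans. Amer. Math. Soc. \textbf{93}, 418 (1959).
\bibitem{Takacs} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes} (Wiley, 1967).
\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, Commun. Math. Phys. \textbf{111}, 505 (1987).
\end{thebibliography}

\end{document}
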